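\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qp}{\mathbf{Q}_p}
\newcommand{\qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\Gm}{\mathbf{G}_m^{\mathrm{rig}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[A short proof of $p$-adic functoriality]{A short proof of $p$-adic Langlands functoriality for the definite unitary group}
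\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of White's theorem that the Langlands direct sum extends to a morphism between eigenvarieties of definite unitary groups. We check that the relations among Hecke operators on the target also hold on the source, by approaching each classical point along one sequence of weights. No interpolation theorem, auxiliary eigenvariety or temperedness result is used.
\end{abstract}

\maketitle

\section{Introduction}

An eigenvariety puts the Hecke eigenvalues of automorphic representations into $p$-adic families, and one expects a functorial transfer of representations to extend to these families. White \cite[Theorem 4.8]{white} proved this for the Langlands direct sum from a product $H=U_{n_1}\times\cdots\times U_{n_r}$ of definite unitary groups to $G=U_{n_1+\cdots+n_r}$. Each way of shuffling the refinements of the factors gives a unique morphism of eigenvarieties $\Xi:\cD_H\to\cD_G$. The purpose of this article is to simplify the proof.

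White factors $\Xi$ through a third eigenvariety, constructed from Banach modules, and applies Chenevier's interpolation theorem \cite{chenevier_jl}. That theorem requires a divisibility of characteristic polynomials. To obtain it, White uses multiplicity one, the Ramanujan conjecture for the base changes, and a count of accessible refinements. Majumdar \cite{majumdar} treats a related case with the same interpolation theorem, and Hansen \cite{hansen} generalises that theorem. Two other methods dispense with the divisibility. The argument of Bella\"iche--Chenevier \cite[Proposition 7.2.8]{bc}, adapted to transfers by Ludwig \cite[Proposition 2.10]{ludwig}, embeds the eigenvarieties locally in affine spaces and follows irreducible components through an exhaustion by affinoids. It needs an accumulation property, and an auxiliary eigenvariety to change the Hecke algebra. The simplest method that we know of is due to Johansson--Newton \cite[Theorem 3.2.1]{jn}, who develop a flexible notion of eigenvariety datum in order to place the two spaces inside a larger eigenvariety. With either method, one must also prove a density statement for the classical points that are adapted to the chosen shuffle.

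Our proof constructs no space and compares no modules. The rings of functions on $\cD_G$ are generated by Hecke operators, so $\Xi$ exists once the relations among these operators hold on $\cD_H$. It suffices to test a relation at a classical point. We approach its weight $k$ by the weights $k\rho^{N!}$, where $\rho$ is one character that records the shuffle. Slopes stay bounded along this sequence. This makes the nearby points classical, and it makes the principal series of $G$ at $p$ irreducible, so that accessibility is automatic. The relation therefore holds at the weights $k\rho^{N!}$, and it holds at $k$ by continuity. The only density statement required is the one in the definition of $\cD_H$.

Two substantial results are quoted, and White's proof starts from both of them. They are the existence and basic properties of the eigenvariety of a single group (Theorem \ref{thm_eigenvariety}), and classical base change and descent (Theorem \ref{thm_bc}). Everything that relates $\cD_H$ to $\cD_G$ is proved here. Several of the ideas have antecedents. The presentation of an eigenvariety used in Lemma \ref{lem_relations} is the one exploited by Bella\"iche--Chenevier, and the interpolation principle that the lemma yields is a case of the theorem of Johansson--Newton. Lemma \ref{lem_limit} is the classical continuity of the roots of a polynomial. Increasing the weight at bounded slope is Coleman's device, and it is used to control the representation at $p$ in \cite[Chapter 7]{bc}.

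One formula of \cite{white} has to be corrected: for a non-trivial shuffle, a shift is missing from the map of weights (see Remark \ref{rem_readings}). We treat all shuffles, and we show that the shift is forced.

The article is arranged as follows. Section \ref{sec_eigenvariety} collects the quoted results. Section \ref{sec_definitions} defines the morphism that is sought. Section \ref{sec_construction} contains the proof, which consists of three lemmas.

\subsection{Conventions and notation}
Our normalisations are those of \cite{white}. Uniformizers correspond to geometric Frobenius elements, induction is normalised, and the local correspondence for $GL_m$ is that of \cite{ht}. A fixed isomorphism $\iota_p:\mathbf{C}\simeq\qpbar$ is suppressed from the notation, and $\mathbf{v}$ is the valuation with $\mathbf{v}(p)=1$. Hecke algebras and rigid spaces are taken over a sufficiently large finite extension $L\subset\qpbar$ of $\qp$, from which scalars may be extended at will. A point is a $\qpbar$-valued point.

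\section{The eigenvariety and its classical points}
\label{sec_eigenvariety}

\subsection{The groups}
Let $F$ be a totally real field, and let $E/F$ be a totally imaginary quadratic extension in which no finite place ramifies. Write $U_m$ for the unitary group of $E/F$ in $m$ variables that is compact at the real places and quasi-split at the others. An integral model provides a hyperspecial subgroup $K_\nu$ at each finite place $\nu$. If $\nu$ splits in $E$, we choose a place above it and so identify $U_m(F_\nu)$ with $GL_m(F_\nu)$. Let $p$ be a prime that is totally split in $E$, and let $S_p$ be the set of places of $F$ dividing $p$. Through $\iota_p$, the set $S_p$ also indexes the real places of $F$, each with a chosen embedding $E\hookrightarrow\mathbf{C}$.

Let $U=U_{n_1}\times\cdots\times U_{n_r}$ and $n=\sum n_i$. Divide $\{1,\ldots,n\}$ into consecutive \emph{blocks} of lengths $n_1,\ldots,n_r$. Let $T=\prod_{\nu\in S_p}(F_\nu^\times)^n$ be the diagonal torus at $p$, with coordinates $t_{\nu,a}$. We use the following notation.
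\begin{itemize}
\item $T^0$ is the maximal compact subgroup of $T$.
\item $T^\varpi\simeq T/T^0$ is the subgroup of elements whose coordinates are powers of fixed uniformizers $\varpi_\nu$.
\item $T^-$ (resp.\ $T^{--}$) is the set of $t\in T^\varpi$ such that $\mathbf{v}(t_{\nu,a})$ is non-increasing (resp.\ strictly decreasing) in $a$ on each block.
\item $\delta$ is the modulus character of the upper triangular Borel subgroup, and $\Ind$ denotes induction from that subgroup.
\end{itemize}

\subsection{The datum and the Hecke algebra}
A \emph{datum} $(p,S,e,\phi)$ for $U$ consists of $p$, a finite set $S$ of finite places disjoint from $S_p$, an element $\phi\in L[T^{--}]$, and an idempotent $e=\otimes e_\nu$ of the Hecke algebra of $U(\mathbf{A}_f)$. Here $e_\nu$ is non-zero for $\nu\in S$, is attached to the upper triangular Iwahori subgroup for $\nu\in S_p$, and is attached to $K_\nu$ otherwise. Put
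\[
\cH^-=L[T^-]\otimes\cH_\ur,
\]
where $\cH_\ur$ is the spherical Hecke algebra away from $S\cup S_p$. The first factor is the Atkin--Lehner algebra.

\subsection{Weights and refinements}
The weight space $\cW=\mathrm{Hom}_{\mathrm{cts}}(T^0,\Gm)$ is a finite disjoint union of open polydiscs. An \emph{algebraic weight} is a character $k(t)=\prod t_{\nu,a}^{k_{\nu,a}}$ of $T$ with integer exponents. It is determined by its restriction to either $T^0$ or $T^\varpi$. Its \emph{gaps} are the integers $k_{\nu,a}-k_{\nu,a+1}$ with $a$ and $a+1$ in the same block. The irreducible representations of $U(F\otimes\mathbf{R})$ are classified by their highest weights, which are the algebraic weights with non-negative gaps. A highest weight is \emph{regular} if its gaps are positive.

Let $\pi$ be an automorphic representation of $U$ of highest weight $k$ with $e\pi_f\neq0$. Write $\psi_\ur(\pi)$ for the character by which $\cH_\ur$ acts on its spherical vectors. An \emph{accessible refinement} of $\pi$ is a character $\chi=\otimes\chi_\nu$ of $T/T^0$ such that $\pi_\nu$ embeds in $\Ind\chi_\nu$ for every $\nu\in S_p$. The pairs
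\begin{equation}
\label{eq_classical}
\bigl(k\chi\delta^{-1/2}|_{T^-}\otimes\psi_\ur(\pi),\ k\bigr)\in\mathrm{Hom}(\cH^-,\qpbar)\times\cW(\qpbar)
\end{equation}
that arise from such $(\pi,\chi)$ are the \emph{classical eigensystems}.

\begin{lemma}[Bernstein--Zelevinsky, Borel, Casselman]
\label{lem_local}
Let $\pi_\nu$ be an irreducible smooth representation of $GL_m(F_\nu)$, and let $\chi=(\chi_1,\ldots,\chi_m)$ be an unramified character of the diagonal torus.
\begin{itemize}
\item[(a)] $\pi_\nu$ is a constituent of $\Ind\chi$ if and only if the Weil group acts on its Weil--Deligne parameter by $\chi_1\oplus\cdots\oplus\chi_m$. This happens for some $\chi$ if and only if $\pi_\nu$ has a non-zero Iwahori-fixed vector.
\item[(b)] $\Ind\chi$ is irreducible if no ratio $\chi_a/\chi_b$ is equal to $|\cdot|$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is the compatibility of the local correspondence with cuspidal support \cite{ht}, together with the Borel--Casselman theorem (see \cite[\S6.4]{bc}). Part (b) follows from \cite[Theorem 4.2]{bz}.
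\end{proof}

\subsection{The eigenvariety}

\begin{theorem}[Buzzard, Chenevier]
\label{thm_eigenvariety}
The eigenvariety of the datum $(p,S,e,\phi)$ is a reduced rigid space $\cD$, with a morphism $\kappa:\cD\to\cW$ and an algebra homomorphism $\psi:\cH^-\to\cO(\cD)$. Write $\psi_x(h)=\psi(h)(x)$ for a point $x$. The following properties hold.
\begin{itemize}
\item[(i)] The function $\psi(\phi)$ is invertible, and $f=(\kappa,\psi(\phi)^{-1}):\cD\to\cW\times\Gm$ is finite. For every open affinoid $V\subset\cW\times\Gm$, the map $\cH^-\otimes\cO(V)\to\cO(f^{-1}V)$ is surjective.
\item[(ii)] Every classical eigensystem that is non-zero on $\phi$ equals $(\psi_x,\kappa(x))$ for some point $x$. These \emph{classical points} are Zariski dense.
\item[(iii)] $\cD$ is covered by open affinoids $\Omega$ such that $\kappa(\Omega)$ is an open affinoid and every irreducible component of $\Omega$ is finite and surjective over $\kappa(\Omega)$.
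\item[(iv)] There is an element $t_0\in T^{--}$ with the following property. A point $x$ is classical if $\kappa(x)$ is algebraic and each of its gaps is non-negative and greater than $\mathbf{v}(\psi_x(t_0))-1$.
\end{itemize}
\end{theorem}
\begin{proof}
See \cite[\S5]{buzzard} and \cite[Theorem 1.6, Proposition 2.17]{chenevier_hecke}, as well as \cite[\S7.3]{bc} and \cite{loeffler}. This is the eigenvariety recalled in \cite[\S2]{white}. The tensor product in (i) is completed there. This does not change its image, since submodules of a finite $\cO(V)$-module are closed.
\end{proof}

At any point, some element of $T^{--}$ has a non-zero eigenvalue, because $\phi$ does. Every element of the monoid $T^-$ divides a power of that element. Hence $\psi$ extends to a homomorphism $T^\varpi\to\cO(\cD)^\times$. An invertible function on an affinoid has bounded valuation, so that
\begin{equation}
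\label{eq_bounded}
x\longmapsto\mathbf{v}(\psi_x(t))\ \text{ is bounded on each open affinoid of $\cD$, for each } t\in T^\varpi.
\end{equation}

\subsection{Base change and descent}
Fix a finite place $\lambda$ of $F$ that is inert in $E$. For a representation $\pi$ of $U_m(\mathbf{A}_F)$, let $\BC(\pi)$ be the representation of $GL_m(\mathbf{A}_E)$ whose local parameters are the restrictions of those of $\pi$.

\begin{theorem}
\label{thm_bc}
Let $\pi$ be an irreducible admissible representation of $U_m(\mathbf{A}_F)$ of regular highest weight. Suppose that $\pi_\lambda$ is in the discrete series and that $\pi_\nu$ is $K_\nu$-spherical at every other inert place.
\begin{itemize}
\item[(a)] If $\pi$ is automorphic, then $\BC(\pi)$ is an isobaric sum of pairwise distinct conjugate self-dual cuspidal representations.
\item[(b)] If $\BC(\pi)$ is such a sum, then $\pi$ becomes automorphic after $\pi_\lambda$ is replaced by a suitable member of its $L$-packet.
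\end{itemize}
\end{theorem}
\begin{proof}
This is \cite[Theorems C and E]{white_tempered}, where certain local character relations are assumed. It is also a special case of the endoscopic classification for generic parameters \cite{mok}, \cite{kmsw}, \cite[Theorem 2.5]{cz}, as we briefly recall. (The weighted fundamental lemma that underlies the classification is proved in the preprint \cite{hd}; see \S1.14 there.)

In (a), the discrete summands of the weak base change \cite[Corollaire 5.3]{labesse} are cuspidal, because no two exponents of the infinitesimal character differ by $1$. The global parameter is thus generic, and the classification gives compatibility at every place. In (b), the summands have the correct sign, since this can be read at $\lambda$ \cite[Theorem 2.4.10]{mok}. The multiplicity formula asks that the product of the local characters $\langle\cdot,\pi_\nu\rangle$ be trivial on the global component group. This product is always trivial on the central element $-1$. As the parameter at $\lambda$ is discrete, the global component group injects into the local one. Every character of the latter with the prescribed value at $-1$ occurs in the packet, so the product can be made trivial.
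\end{proof}

\section{The $p$-adic direct sum: definitions}
\label{sec_definitions}

Let $H=U_{n_1}\times\cdots\times U_{n_r}$ and $G=U_n$. Subscripts indicate the group to which an object belongs. The two groups share the torus $T$, but $G$ has only one block.

\subsection{The $L$-homomorphism}
Let $\mu$ be a unitary Hecke character of $E$ whose restriction to $\mathbf{A}_F^\times$ is the quadratic character of $E/F$. It is conjugate self-dual. Put $\mu_i=\mu$ if $n-n_i$ is odd and $\mu_i=1$ otherwise. We take the $\mu_i$ to be unramified at the finite places (see Remark \ref{rem_readings}). At the archimedean place indexed by $\nu$, we have $\mu_i(z)=(z/\overline z)^{\alpha_{i,\nu}}$ with $\alpha_{i,\nu}\in\frac{n-n_i}{2}+\mathbf{Z}$.

The \emph{Langlands direct sum} $\xi:{}^LH\to{}^LG$ is given by
\[
\xi\bigl((g_1,\ldots,g_r)\times w\bigr)=\diag\bigl(\mu_1(w)g_1,\ldots,\mu_r(w)g_r\bigr)\times w\qquad(w\in W_E).
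\]
It sends a chosen $w_c\in W_F\setminus W_E$ to $\diag(\Phi_{n_1},\ldots,\Phi_{n_r})\Phi_n^{-1}\times w_c$, where $\Phi_m$ is antidiagonal with entries $1,-1,1,\ldots$. The Satake isomorphism gives a homomorphism $\xi^*_\ur:\cH_{G,\ur}\to\cH_{H,\ur}$, dual to the transfer of spherical representations. It is defined over a number field, because the Hecke characters $\mu_i|\cdot|^{(n_i-n)/2}$ are algebraic.

\subsection{The maps at $p$}
For each $\nu\in S_p$, choose a \emph{shuffle} $\sigma_\nu\in\mathfrak{S}_n$, that is, a permutation which is increasing on each block of $H$. Define $\iota_\sigma:T\to T$ by $\iota_\sigma(t)_{\nu,a}=t_{\nu,\sigma_\nu(a)}$. It carries $T_G^-$ into $T_H^-$ and $T_G^{--}$ into $T_H^{--}$. Let $\mu_T$ be the unramified character of $T$ that applies $\mu_{i,\nu}$ to each coordinate in the $i$th block. The \emph{refinement map} is
\[
\chi\longmapsto\chi'=(\chi\mu_T)\circ\iota_\sigma.
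\]
Let $c$ be the algebraic weight with exponents
\begin{equation}
\label{eq_c}
c_{\nu,\sigma_\nu(a)}=\alpha_{i,\nu}+\frac{n_i-n}{2}+\sigma_\nu(a)-j,
\qquad a=n_1+\cdots+n_{i-1}+j,\quad 1\leq j\leq n_i.
\end{equation}
Define an isomorphism $\Xi_\cW:\cW_H\to\cW_G$ and a homomorphism $\Lambda^*:L[T_G^-]\to L[T_H^-]$ by
\begin{equation}
\label{eq_maps}
\Xi_\cW(k)=c\cdot(k\circ\iota_\sigma),\qquad
\Lambda^*[t]=c(t)\,\delta_G^{-1/2}(t)\,(\mu_T\delta_H^{1/2})(\iota_\sigma t)\,[\iota_\sigma t].
\end{equation}
The second formula makes sense for all $t\in T^\varpi$. If $k$ is algebraic and $\chi$ is unramified, substitution gives
\begin{equation}
\label{eq_compatible}
(k\chi\delta_H^{-1/2})\circ\Lambda^*=\Xi_\cW(k)\,\chi'\,\delta_G^{-1/2}\quad\text{on }T^\varpi.
\end{equation}
We abbreviate $\xi^*=\Lambda^*\otimes\xi^*_\ur:\cH_G^-\to\cH_H^-$.

\subsection{The two data}
\label{subsec_data}
As in \cite[\S4.2]{white}, the data $(p,S,e_H,\phi_H)$ and $(p,S,e_G,\phi_G)$ are related in the following way.
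\begin{itemize}
\item $S$ contains $\lambda$, and its other places split in $E$. At those places, $e_{H,\nu}$ and $e_{G,\nu}$ are the Iwahori idempotents.
\item We are given a supercuspidal representation $\tau$ of $H(F_\lambda)$ whose $\xi$-transfer is an $L$-packet $\mathcal{P}$ of discrete series representations of $G(F_\lambda)$. The idempotent $e_{H,\lambda}$ is attached to the Bernstein component of $\tau$, and $e_{G,\lambda}$ to the components that meet $\mathcal{P}$ (see \cite[Example 7.3.3]{bc}).
\item $\phi_G\in L[T_G^{--}]$ and $\phi_H=\Lambda^*(\phi_G)$.
\end{itemize}
In particular, $e_{G,\lambda}$ is non-zero on every member of $\mathcal{P}$. As $H(F_\lambda)$ has compact centre, $\tau$ is the only irreducible representation on which $e_{H,\lambda}$ is non-zero.

\begin{definition}
\label{def_morphism}
A \emph{$p$-adic Langlands functoriality morphism} for $\xi$ and $(\sigma_\nu)$ is a morphism of rigid spaces $\Xi:\cD_H\to\cD_G$ such that
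\[
\kappa_G\circ\Xi=\Xi_\cW\circ\kappa_H\qquad\text{and}\qquad\Xi^*\circ\psi_G=\psi_H\circ\xi^*.
\]
We say that a point $x$ of $\cD_H$ \emph{transfers} if there is a point $y$ of $\cD_G$ with $\kappa_G(y)=\Xi_\cW(\kappa_H(x))$ and $\psi_{G,y}=\psi_{H,x}\circ\xi^*$.
\end{definition}

\begin{remark}
\label{rem_readings}
This is the setting of \cite[Theorem 4.8]{white}, with three points put in order.
\begin{itemize}
\item The relation between $\phi_H$ and $\phi_G$ is printed there with the groups exchanged. The direction of $\Lambda^*$ dictates the reading above, which is the one used in the proof there.
\item The $\mu_i$ are tacitly taken there to be unramified at the split places. This is needed to define $\xi^*_\ur$ and to preserve Iwahori level.
\item The exponent printed there has $a$ in place of the term $\sigma_\nu(a)$ on the right of \eqref{eq_c}. The two agree for the trivial shuffle.
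\end{itemize}
Section \ref{subsec_forced} shows that, if $\cD_H$ is non-empty, no morphism exists with any other exponent, or with some $\mu_i$ ramified at a place of $S\setminus\{\lambda\}$. Thus no case of the theorem is lost.
\end{remark}

\section{The $p$-adic direct sum: construction of the morphism}
\label{sec_construction}

\subsection{The ideal of relations}

\begin{lemma}
\label{lem_relations}
There is a coherent ideal $\cJ$ on $\cD_H$ with the following properties.
\begin{itemize}
\item[(a)] The zero locus of $\cJ$ contains every point that transfers.
\item[(b)] If $\cJ=0$, then $\Xi$ exists and is unique.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem \ref{thm_eigenvariety}(i), both eigenvarieties are finite over $\cY=\cW_G\times\Gm$, through
\[
f_G=(\kappa_G,\psi_G(\phi_G)^{-1})\qquad\text{and}\qquad f_H=(\Xi_\cW\circ\kappa_H,\psi_H(\xi^*\phi_G)^{-1}).
\]
For an open affinoid $V\subset\cY$, the maps $\psi_G$ and $\psi_H\circ\xi^*$ give homomorphisms of $\cO(V)$-algebras
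\[
\cO(f_G^{-1}V)\xleftarrow{\ \theta_G\ }\cH_G^-\otimes\cO(V)\xrightarrow{\ \theta_H\ }\cO(f_H^{-1}V),
\]
and $\theta_G$ is surjective. Let $J_V$ be the ideal generated by $\theta_H(\ker\theta_G)$. Passing to an open affinoid $V'\subset V$ tensors the diagram with the flat $\cO(V)$-algebra $\cO(V')$. Hence $J_V$ generates $J_{V'}$, and these ideals define a coherent ideal $\cJ$.

If $x$ transfers to $y$, then $f_H(x)=f_G(y)$. For $V$ containing this point, we have $\theta_H(h)(x)=\theta_G(h)(y)$ for every $h\in\cH_G^-\otimes\cO(V)$. Taking $h\in\ker\theta_G$ gives (a).

Definition \ref{def_morphism} asks for a morphism over $\cY$ such that $\Xi^*\circ\theta_G=\theta_H$ for every $V$. If $\cJ=0$, then $\theta_H$ factors uniquely through the surjection $\theta_G$. By uniqueness, these factorisations are compatible as $V$ varies. This gives (b).
\end{proof}

\subsection{Passage to the limit}
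For the next two lemmas, fix an affinoid $\Omega\subset\cD_H$ as in Theorem \ref{thm_eigenvariety}(iii), and a point $z\in\Omega$ of algebraic weight $k$. Let $\rho$ be the algebraic weight with exponents $\rho_{\nu,a}=-\sigma_\nu(a)$, and put
\[
k_N=k\rho^{N!}.
\]
Since $u^{N!}\to1$ uniformly for $u\in\mathbf{Z}_p^\times$, the weights $k_N$ converge to $k$ in $\cW_H$. In particular, they lie in $\kappa_H(\Omega)$ for large $N$.

\begin{lemma}
\label{lem_limit}
Suppose that $g\in\cO(\Omega)$ vanishes at all points of weight $k_N$, for all large $N$. Then $g(z)=0$.
\end{lemma}
\begin{proof}
Replace $\Omega$ by a reduced irreducible component through $z$. Its image is still the smooth affinoid $\kappa_H(\Omega)$, which is therefore connected. So $A=\cO(\kappa_H(\Omega))$ is a normal domain, and $A\subset\cO(\Omega)$ is a finite extension of domains. The monic minimal polynomial $P$ of $g$ thus lies in $A[X]$, and $A[g]\simeq A[X]/(P)$. By lying over for $A[g]\subset\cO(\Omega)$, the roots of the specialisation of $P$ at a weight are exactly the values of $g$ at the points of that weight. Hence $P$ specialises to $X^{\deg P}$ at $k_N$ for large $N$. By continuity of its coefficients, it does so at $k$.
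\end{proof}

\subsection{Transfer along the sequence}

\begin{lemma}
\label{lem_transfer}
If $N$ is large enough, every point $x\in\Omega$ of weight $k_N$ transfers.
\end{lemma}
\begin{proof}
Below, $O(1)$ denotes a quantity bounded independently of $N$ and $x$. Put $\ell=k_N$ and $\ell'=\Xi_\cW(\ell)$. Then
\begin{equation}
\label{eq_growth}
\ell_{\nu,a}=-N!\,\sigma_\nu(a)+O(1),\qquad \ell'_{\nu,b}=-N!\,b+O(1).
\end{equation}
As each $\sigma_\nu$ is a shuffle, the gaps of $\ell$ for $H$ and those of $\ell'$ for $G$ tend to infinity. So both weights are regular for large $N$, and $x$ is classical by \eqref{eq_bounded} and Theorem \ref{thm_eigenvariety}(iv). Let $x$ arise from $\pi=\pi_1\otimes\cdots\otimes\pi_r$ with the refinement $\chi$. Then $\pi_\lambda=\tau$.

\emph{The representation.} Formula \eqref{eq_c} says that
\[
\ell'_{\nu,\sigma_\nu(a)}+\frac{n+1}{2}-\sigma_\nu(a)=\Bigl(\ell_{\nu,a}+\frac{n_i+1}{2}-j\Bigr)+\alpha_{i,\nu}.
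\]
The numbers in parentheses are the exponents of $z/\overline z$ in the archimedean parameter of highest weight $\ell$, and the numbers on the left are those for $\ell'$. Thus the representation $\pi'_\infty$ of highest weight $\ell'$ is the $\xi$-transfer of $\pi_\infty$. Complete it to a representation $\pi'$ of $G(\mathbf{A}_F)$ by taking a member of $\mathcal{P}$ at $\lambda$, the $K_\nu$-spherical transfer of $\pi_\nu$ at the other inert places, and the transfer of $\pi_\nu$ at the split places. By the definition of $\xi$,
\begin{equation}
\label{eq_sum}
\BC(\pi')=\mu_1\BC(\pi_1)\boxplus\cdots\boxplus\mu_r\BC(\pi_r).
\end{equation}
By Theorem \ref{thm_bc}(a), this is an isobaric sum of conjugate self-dual cuspidal representations. They are pairwise distinct, because the exponents for $\ell'$ are distinct. By Theorem \ref{thm_bc}(b), we can choose $\pi'_\lambda\in\mathcal{P}$ so that $\pi'$ is automorphic. As the $\mu_i$ are unramified, $\pi'$ is spherical outside $S\cup S_p$, and Lemma \ref{lem_local}(a) gives it Iwahori-fixed vectors at the split places of $S\cup S_p$. Hence $e_G\pi'_f\neq0$.

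\emph{The refinement.} Let $\nu\in S_p$. By Lemma \ref{lem_local}(a), $\pi'_\nu$ is a constituent of $\Ind\chi'_\nu$. Evaluate \eqref{eq_compatible}, for the weight $\ell$, at the element with coordinate $\varpi_\nu$ in position $(\nu,b)$ and $1$ elsewhere. The left side has bounded valuation by \eqref{eq_bounded}. So \eqref{eq_growth} gives
\[
\mathbf{v}\bigl(\chi'_{\nu,b}(\varpi_\nu)\bigr)=N!\,b+O(1).
\]
For large $N$, no two of these valuations differ by $1$. Then $\Ind\chi'_\nu$ is irreducible by Lemma \ref{lem_local}(b), so it equals $\pi'_\nu$. Thus $\chi'$ is an accessible refinement of $\pi'$.

By \eqref{eq_compatible} and the definition of $\xi^*_\ur$, the eigensystem \eqref{eq_classical} of $(\pi',\chi')$ is $(\psi_{H,x}\circ\xi^*,\ell')$. Its value on $\phi_G$ is $\psi_{H,x}(\phi_H)\neq0$. By Theorem \ref{thm_eigenvariety}(ii), it belongs to a point of $\cD_G$.
\end{proof}

\subsection{Existence of the morphism}

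\begin{theorem}
\label{thm_main}
For every family of shuffles $(\sigma_\nu)_{\nu\in S_p}$ and all data as in Section \ref{subsec_data}, there is exactly one $p$-adic Langlands functoriality morphism
\[
\Xi:\cD_{U_{n_1}\times\cdots\times U_{n_r}}\longrightarrow\cD_{U_n}
\]
for the Langlands direct sum.
\end{theorem}
\begin{proof}
Let $z$ be a classical point of $\cD_H$, and choose $\Omega\ni z$ as in Theorem \ref{thm_eigenvariety}(iii). By Lemmas \ref{lem_transfer} and \ref{lem_relations}(a), every $g\in\cJ(\Omega)$ vanishes at the points of weight $k_N$ for large $N$. By Lemma \ref{lem_limit}, it vanishes at $z$. The zero locus of $\cJ$ therefore contains all the classical points. These are Zariski dense and $\cD_H$ is reduced, so $\cJ=0$. Lemma \ref{lem_relations}(b) completes the proof.
\end{proof}

\subsection{Uniqueness of the normalisation}
\label{subsec_forced}
We finish by justifying Remark \ref{rem_readings}. This also shows, as asserted in \cite{white}, that $\Xi$ depends only on the refinement map, and not on a further choice of $(\Xi_\cW,\Lambda^*)$. Nothing here is used in the proof above.

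The pairs $(\Xi_\cW,\Lambda^*)$ considered in \cite[\S3.3]{white} have the following property. For each highest weight $k$ that admits an archimedean transfer, $\Xi_\cW(k)$ is algebraic and \eqref{eq_compatible} holds for all $\chi$. Taking $\chi=k^{-1}$ on $T^\varpi$ shows that $\tilde c=\Xi_\cW(k)\cdot(k\circ\iota_\sigma)^{-1}$ is independent of $k$. These weights are Zariski dense in $\cW_H$. Every such pair is therefore given by \eqref{eq_maps}, with an algebraic weight $\tilde c$ in place of $c$.

Suppose that $\cD_H\neq\emptyset$ and that a morphism $\tilde\Xi$ exists for this pair. We now allow the $\mu_i$ to ramify in $S\setminus\{\lambda\}$. Take $x$, $\pi$ and $\ell$ as in the first paragraph of the proof of Lemma \ref{lem_transfer}. The weight $\tilde c\cdot(\ell\circ\iota_\sigma)$ of $\tilde\Xi(x)$ has gaps tending to infinity, whilst $\tilde\Xi^*\psi_G(t_0)$ has bounded valuation on $\Omega$. So for large $N$ the point $\tilde\Xi(x)$ is classical, say attached to $\tilde\pi$. By \cite[Corollaire 5.3]{labesse}, $\tilde\pi$ has an isobaric base change, compatible with local base change at the archimedean, split and unramified places. It agrees with the right side of \eqref{eq_sum} at almost all places, and hence at all places by strong multiplicity one \cite[Theorem 4.4]{js}. At infinity this gives $\tilde c=c$. At a place $\nu\in S\setminus\{\lambda\}$, inertia acts trivially in the parameters of both $\tilde\pi_\nu$ and $\pi_\nu$, so every $\mu_i$ is unramified there.

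\begin{thebibliography}{KMSW14}

\bibitem[BC09]{bc}
J.~Bella\"iche and G.~Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque \textbf{324} (2009).

\bibitem[BZ77]{bz}
I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 441--472.

\bibitem[Buz07]{buzzard}
K.~Buzzard, \emph{Eigenvarieties}, $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser., vol.~320, Cambridge Univ. Press, 2007, pp.~59--120.

\bibitem[Che05]{chenevier_jl}
G.~Chenevier, \emph{Une correspondance de Jacquet--Langlands $p$-adique}, Duke Math. J. \textbf{126} (2005), 161--194.

\bibitem[Che20]{chenevier_hecke}
G.~Chenevier, \emph{Une application des vari\'et\'es de Hecke des groupes unitaires}, Shimura varieties, London Math. Soc. Lecture Note Ser., vol.~457, Cambridge Univ. Press, 2020. Numbering as cited in \cite{white}.

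\bibitem[CZ25]{cz}
R.~Chen and J.~Zou, \emph{Arthur's multiplicity formula for even orthogonal and unitary groups}, J. Eur. Math. Soc. \textbf{27} (2025), 4769--4843. Numbering as in arXiv:2103.07956.

\bibitem[Han17]{hansen}
D.~Hansen, \emph{Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality}, J. Reine Angew. Math. \textbf{730} (2017), 1--64.

\bibitem[HD26]{hd}
C.~Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem[HT01]{ht}
M.~Harris and R.~Taylor, \emph{The geometry and cohomology of some simple Shimura varieties}, Ann. of Math. Stud., vol.~151, Princeton Univ. Press, 2001.

\bibitem[JN19]{jn}
C.~Johansson and J.~Newton, \emph{Irreducible components of extended eigenvarieties and interpolating Langlands functoriality}, Math. Res. Lett. \textbf{26} (2019), 159--201.

\bibitem[JS81]{js}
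H.~Jacquet and J.~A. Shalika, \emph{On Euler products and the classification of automorphic forms. II}, Amer. J. Math. \textbf{103} (1981), 777--815.

\bibitem[KMSW14]{kmsw}
T.~Kaletha, A.~Minguez, S.~W. Shin, and P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, arXiv:1409.3731.

\bibitem[Lab11]{labesse}
J.-P. Labesse, \emph{Changement de base CM et s\'eries discr\`etes}, On the stabilization of the trace formula, International Press, 2011, pp.~429--470.

\bibitem[Loe11]{loeffler}
D.~Loeffler, \emph{Overconvergent algebraic automorphic forms}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 193--228.

\bibitem[Lud17]{ludwig}
J.~Ludwig, \emph{A $p$-adic Labesse--Langlands transfer}, Manuscripta Math. \textbf{154} (2017), 23--57. Numbering as in arXiv:1412.4140.

\bibitem[Maj14]{majumdar}
D.~Majumdar, \emph{Endoscopic transfer between eigenvarieties for definite unitary groups}, arXiv:1410.4649.

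\bibitem[Mok15]{mok}
C.~P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015), no.~1108.

\bibitem[Whi11]{white_tempered}
P.-J. White, \emph{Tempered automorphic representations of the unitary group}, arXiv:1106.1127.

\bibitem[Whi12]{white}
P.-J. White, \emph{$p$-adic Langlands functoriality for the definite unitary group}, arXiv:1206.2193.

\end{thebibliography}

\end{document}
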